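# Optimal transfer of a single atom from a Bose–Einstein condensate to a level-modulated atomic quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast exactly one atom can be moved from a Bose–Einstein condensate (BEC) into an atomic quantum dot (AQD) whose level is varied in time. We treat the bosonic Anderson model to all orders in the modulation, without assuming collisional blockade. Let $U$ be the on-site repulsion and $g$ the coupling to a dense condensate. For $g/U\to\infty$, the shortest time in which the single-atom probability can reach $1/2$ is asymptotically
$$\tau_*=\left[\frac{\pi\,\ln^2(g/U)}{12\sqrt2\;Ug^2}\right]^{1/3}.$$
Any fixed fidelity below one is reached in a constant multiple of $\tau_*$, far below the blockade time $1/U$. A harmonic modulation of the level with shaped offset and amplitude is sufficient.

## 1 Introduction

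Optical traps and Feshbach resonances allow ultracold gases to be confined and coupled with great precision [1], and a natural goal is to draw atoms from such a gas one at a time. A tight trap immersed in a condensate can serve as a quantum tweezer [2]. Radiative versions of this device were analyzed in [3], and their sensitivity to condensate excitations in [4]. The same arrangement defines the atomic quantum dot [5], whose exchange of particles with the reservoir is described by the bosonic Anderson model [6].

Citro, Naddeo and Romeo [7] studied this model with a harmonically modulated level. They computed the current and the energy absorption in a single-photon approximation and concluded that the modulation transfers atoms efficiently into the dot. Their calculation does not give the probability of finding exactly one atom. Like [3–5], it assumes collisional blockade, which requires pulses longer than $1/U$.

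Faster schemes are known for the closely related Kerr oscillator. Khani et al. [8] found numerically a preparation time proportional to about $U^{-0.73}$. Lingenfelter, Roberts and Clerk [9] created a blockade at weak $U$ by adding a two-photon drive, and Yuan et al. [10] removed the need for that drive. With a linear drive of amplitude $g$, the coherent error in [10] scales as $g^{-4}U^{-10}\tau^{-14}$. This gives $\tau\propto U^{-5/7}g^{-2/7}$, the best analytical scaling we know for these controls. Yanagimoto et al. [11] obtained a cubic phase gate from a Kerr medium placed between external squeezers. Numerically optimized Fock-state protocols exist for weakly anharmonic levitated particles [12].

In this work we find the optimal transfer time, $\tau\propto U^{-1/3}g^{-2/3}\ln^{2/3}(g/U)$, and its exact prefactor at fidelity $1/2$. The lower bound holds for every modulation. The protocol that attains it fills the dot temporarily with many atoms, lets their interaction squeeze the quantum fluctuations, and then reverses both steps. We borrow the squeezing enhancement of a cubic term from [11] and a two-level generator from [9].

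## 2 Model and results

We set $\hbar=1$ and consider the Anderson Hamiltonian used in [7],
$$
H=\varepsilon(t)\,n+\frac U2n(n-1)+\sum_{\mathbf k}\varepsilon_{\mathbf k}b_{\mathbf k}^\dagger b_{\mathbf k}+\sum_{\mathbf k}V_{\mathbf k}\left[u(t)\,b^\dagger b_{\mathbf k}+\mathrm{h.c.}\right], \tag{1}
$$
with $n=b^\dagger b$, $U>0$ and real $V_{\mathbf k}$. Energies are measured from the condensate mode $\mathbf k=0$. The number of modes is finite, but no estimate depends on it or on the $\varepsilon_{\mathbf k}$. The level $\varepsilon(t)$ is any integrable real function. The factor $u(t)$, with $|u|\le1$, allows for shaping of the Raman pulse. Pure level modulation means $u\equiv1$.

Initially the dot is empty and the mode $\mathbf k=0$ is in a coherent state with $N$ atoms on average. Its phase is irrelevant, because $H$ conserves the atom number. The other modes are thermal, with occupations $f_{\mathbf k}$, and we put $f_0=0$. Define
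$$
g=V_0\sqrt N>0,\qquad v^2=\sum_{\mathbf k}V_{\mathbf k}^2(1+2f_{\mathbf k}),\qquad L=\ln\frac gU,\qquad \tau_0=(Ug^2)^{-1/3}.
$$
At zero temperature, $g^2/v^2$ measures the number of condensate atoms that overlap the dot. We call the condensate *dense* if
$$
\frac{g^2/v^2}{(g\tau_*)^4}\to\infty,\qquad \tau_*=\Big(\frac{\pi}{12\sqrt2}\Big)^{1/3}\tau_0L^{2/3}. \tag{2}
$$
Let $P(\tau)$ be the probability that the dot holds exactly one atom at time $\tau$. Let $\tau_{\min}(F)$ be the infimum of the times at which some control gives $P\ge F$. Finally, put $F_G=3\sqrt3/(4e)\approx0.478$.

**Theorem.** *Let $g/U\to\infty$. For a dense condensate the following hold.*

*(i) If $\tau\le(1-\eta)\tau_*$ with fixed $\eta>0$, then $P(\tau)\le F_G+o(1)$, uniformly in the controls.*

*(ii) For $F_G<F\le1/2$, one has $\tau_{\min}(F)=(1+o(1))\,\tau_*$.*

*(iii) For each $\nu>0$ there is a constant $C_\nu$ such that $\limsup\tau_{\min}(F)/\tau_*\le C_\nu(1-F)^{-\nu}$ for every fixed $F<1$.*

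*The times in (ii) and (iii) are attained with $u\equiv1$ and $\varepsilon(t)=\varepsilon_0(t)+\varepsilon_\omega(t)\cos\omega t$, where $\varepsilon_0$ and $\varepsilon_\omega$ are smooth.*

*(iv) Without assumption (2), if $\sum_{\mathbf k}V_{\mathbf k}^2f_{\mathbf k}\le g^2$ and $\tau=o(\tau_0L^{1/3})$, then $P(\tau)\le F_G+o(1)$, uniformly in the controls.*

We repeatedly use Duhamel's inequality. If $\phi(t)$ is a trial state with finite moments of the atom number, and $\phi(0)$ equals the true initial state $\psi(0)$, then
$$
\|\psi(\tau)-\phi(\tau)\|\le\int_0^\tau\|(i\partial_t-H)\phi\|\,dt. \tag{3}
$$
Overall phases are ignored throughout.

**The reservoir.** After the shift $b_0\to\sqrt N+b_0$, the part of $H$ that acts on the dot alone is
$$
H_D=\varepsilon n+\tfrac U2n(n-1)+g\,(ub^\dagger+\bar ub). \tag{4}
$$
Its Dyson series in $g$ converges on number states, since the $j$th term is $O(C^j/\sqrt{j!})$. Starting from the vacuum, $|d\langle n\rangle/dt|\le2g\langle n\rangle^{1/2}$, so $\langle n\rangle\le g^2t^2$.

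We purify the thermal state and take as trial state the solution of (4) times the freely evolving reservoir. The squared norm of the remaining hybridization on this state is at most
$$
\langle n+1\rangle\sum_{\mathbf k}V_{\mathbf k}^2f_{\mathbf k}+\langle n\rangle\sum_{\mathbf k}V_{\mathbf k}^2(1+f_{\mathbf k})\le v^2(1+g^2t^2).
$$
If $P_D$ denotes the probability computed from (4), then (3) gives
$$
\big|\sqrt{P}-\sqrt{P_D}\big|\le v\tau\,(1+g\tau/2) \tag{5}
$$
for all controls. Under (2) this vanishes for $\tau=O(\tau_*)$. It is therefore enough to prove (i)–(iii) for $H_D$.

**Harmonic modulation.** Any controls $(\tilde\varepsilon,u)$ in (4) can be imitated by modulating only the level, through the familiar Bessel renormalization of the coupling [13]. After an arbitrarily small change in $L^1$, we may assume that $\tilde\varepsilon$ is smooth and that $u=J_0(\zeta)e^{i\varphi}$ with smooth real $\zeta(t)$ and $\varphi(t)$. Keep the Raman coupling constant and choose
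$$
\varepsilon(t)=\tilde\varepsilon(t)+\dot\varphi(t)+\omega\,\zeta(t)\cos\omega t. \tag{6}
$$
Put
$$
\Phi(t)=\varphi(t)+\int_0^t\omega\zeta(s)\cos\omega s\,ds=\varphi+\zeta\sin\omega t+O(1/\omega).
$$
The state $e^{i\Phi n}\psi$ evolves with level $\tilde\varepsilon$ and coupling factor $e^{i\Phi}$. As $\omega\to\infty$ this factor converges weakly to $u$.

Each term of the Dyson series integrates a product of coupling factors against a fixed bounded function, so it converges. The series is dominated uniformly in $\omega$. Since $e^{i\Phi n}$ does not affect $P_D$, the modulation (6) reproduces $P_D$ to any accuracy in the same time. From now on we use both controls freely.

**Fluctuations about the mean field.** We measure time in units of $\tau_0$ and put $\mu=(U/g)^{1/3}=e^{-L/3}$, so that $U=\mu^2$ and $g=1/\mu$. Following Hepp's method [14], let
$$
i\dot z=(\varepsilon+|z|^2)z+u,\qquad z(0)=0,\qquad y=|z|. \tag{7}
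$$
Then $|\dot y|\le1$. The displacement $b=z/\mu+a$ turns $H_D$ exactly into $H_2+H_{\rm nl}$, where
$$
H_2=(\varepsilon+2y^2)a^\dagger a+\tfrac12(z^2a^{\dagger2}+\bar z^2a^2),\qquad
H_{\rm nl}=\mu(z\,a^{\dagger2}a+\bar z\,a^\dagger a^2)+\tfrac{\mu^2}2a^{\dagger2}a^2. \tag{8}
$$
Write $a=(x+ip)/\sqrt2$, and let $S(t)\in SL(2,\mathbb R)$ be the flow of $(x,p)$ under $H_2$. By (3), dropping $H_{\rm nl}$ changes the evolution of a fixed Schwartz state $\psi$ by at most
$$
C_\psi\int\big(\mu\,y\,\|S\|^3+\mu^2\|S\|^4\big)\,dt. \tag{9}
$$
The evolution thus stays Gaussian until $\|S\|$ approaches $\mu^{-1/3}=e^{L/9}$.

**The largest possible squeezing.** For $T>0$ put $Y=4\sqrt2\,T/(3\pi)$. We parametrize $t\in[0,T]$ by an angle $\theta$ that decreases from $\pi/2$ to $0$. With $c=\cos\theta$, define
$$
\frac{dt}{d\theta}=-\frac{4Yc^2(3-c^2)}{(1+c^2)^3},\qquad
y_*=\frac{4Yc^3}{(1+c^2)^2},\qquad R=\frac{\sqrt{2Y}}{1+c^2},\qquad h=2R\cos\theta,\qquad m=R\sin\theta. \tag{10}
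$$
Differentiating $\int_0^{\pi/2}d\theta/(s+c^2)=\pi/(2\sqrt{s^2+s})$ at $s=1$ gives
$$
\int_0^{\pi/2}\frac{4c^2(3-c^2)}{(1+c^2)^3}\,d\theta=\frac{3\pi}{4\sqrt2},\qquad
\int_0^{\pi/2}\frac{4c^2(3-c^2)}{(1+c^2)^4}\,d\theta=\frac{\pi}{2\sqrt2}.
$$
The first integral confirms that the duration is $T$. The second gives
$$
\Lambda(T):=\int_0^TR\,dt=\frac\pi2Y^{3/2}=\Big(\frac{32\sqrt2}{27\pi}\Big)^{1/2}T^{3/2}. \tag{11}
$$
In particular, $\Lambda(\tau_*/2)=L/9$. From (10) one checks that
$$
\dot y_*=\sin\theta,\qquad \dot m=-1/h,\qquad \dot h\ge0,\qquad h^2c=2y_*,\qquad m(0)=h(T)=\sqrt{2Y},\qquad m(T)=0.
$$
An integration by parts then yields
$$
\int_0^T\sqrt{2y_*c}\;dt=\int_0^T\Big(\frac{y_*}h+\frac{hc}2\Big)dt=\int_0^T\Big(m\sin\theta+\frac{hc}2\Big)dt=\Lambda(T). \tag{12}
$$

We claim that, for all controls and all $T$,
$$
\ln\|S(T)\|\le\Lambda(T)+2T+3. \tag{13}
$$
To see this, let $\delta$ solve the linearized equation $i\dot\delta=(\varepsilon+2y^2)\delta+z^2\bar\delta$, and put $Z=\mathrm{Re}(\bar z\delta)$. Direct differentiation gives
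$$
\frac{d}{dt}|\delta|^2=2\,\mathrm{Im}\big[(z\bar\delta)^2\big]\le4y|Z||\delta|,\qquad \dot Z=-\mathrm{Im}(\bar u\delta).
$$
Where $y>0$, write $u=(u_1+iu_2)z/y$ and $\delta=(\delta_1+i\delta_2)z/y$. Then $\dot y=u_2$, $Z=y\delta_1$ and $\dot Z=u_2\delta_1-u_1\delta_2$. With $w=\max(y,1)$ it follows that, almost everywhere,
$$
|\dot Z|\le|Z|+\sqrt{1-\dot w^2}\,|\delta|.
$$
Where $y\le1$, this holds because $\dot w=0$ and $|\dot Z|\le|\delta|$.

Now set $W^2=|\delta|^2+(1+h)^2Z^2$. Using $2(1+h)|Z||\delta|\le W^2$, we get
$$
\frac{d\ln W}{dt}\le\frac wh+\frac h2\sqrt{1-\dot w^2}+\frac32+\frac{\dot h}{1+h}.
$$
Integration by parts gives $\int w/h\,dt=m(0)+\int m\dot w\,dt$. By Cauchy–Schwarz, $m\dot w+\frac h2\sqrt{1-\dot w^2}\le R$. Since $W(0)=|\delta(0)|$ and $W\ge|\delta|$, we obtain
$$
\ln\|S(T)\|\le\Lambda(T)+\tfrac32T+2\sqrt{2Y},
$$
which implies (13).

**The speed limit.** No Gaussian state has single-atom probability above $F_G$ [15]. Indeed, the normalized state $\mathcal N\exp(\varsigma b^{\dagger2}/2+\beta b^\dagger)|0\rangle$, with $|\varsigma|<1$, satisfies
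$$
|\mathcal N|^{-2}=(1-|\varsigma|^2)^{-1/2}\exp\frac{|\beta|^2+\mathrm{Re}(\bar\varsigma\beta^2)}{1-|\varsigma|^2}.
$$
Hence $|\mathcal N\beta|^2\le(1-|\varsigma|^2)^{1/2}(1+|\varsigma|)/e\le F_G$. Mixed Gaussian states are mixtures of pure ones, so they obey the same bound.

To prove (i), cut the evolution at $\tau/2$. The transfer amplitude is the overlap of $|0\rangle$ evolved forward with $|1\rangle$ evolved backward. Complex conjugation in the number basis turns the backward evolution into a forward one with controls $\varepsilon(\tau-t)$ and $\bar u(\tau-t)$. Thus (7)–(13) apply to each half, each with its own mean field.

For $\tau\le(1-\eta)\tau_*$, both halves satisfy
$$
\|S\|^3\le\mu^{-(1-\eta)}e^{O(L^{2/3})},
$$
so the errors (9) tend to zero. The amplitude is therefore $\langle1|G|0\rangle+o(1)$, where $G$ is a Gaussian unitary that may include a displacement. This proves (i) and the lower bound in (ii).

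For (iv) we keep all the reservoir modes. The thermal state is a Gaussian mixture of coherent states with amplitudes $\beta_{\mathbf k}$. Each member is equivalent to an empty reservoir together with the drive
$$
\tilde g(t)=u(t)\Big(g+\sum_{\mathbf k}V_{\mathbf k}\beta_{\mathbf k}e^{-i\varepsilon_{\mathbf k}t}\Big).
$$
The mean of $|\tilde g|$ is at most $2g$. Hence $\int_0^\tau|\tilde g|\,dt\le Ag\tau$ with probability at least $1-2/A$.

Displace all modes by the solution of the coupled mean-field equations. The Euclidean norm of that solution grows at most at the rate $|\tilde g|$, so $y\le A\tau$. In the many-mode quadratic Hamiltonian, only the $a^{\dagger2}$ and $a^2$ terms change the norm of a fluctuation. Thus $\|S\|\le e^{A^2\tau^3}$.

The nonlinear term is still the one in (8), and (9) holds on the vacuum with a constant independent of the number of modes. If $\tau^3=o(L)$, choose $A\to\infty$ with $A^2\tau^3=o(L)$. The error (9) then vanishes, and the reduced state of the dot is within $o(1)$ of a mixture of Gaussian states. This proves (iv).

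**A cubic phase gate in the time $\tau_*$.** We now show that, for any fixed $\gamma$, the gate $e^{-i\gamma x^3}$ can be produced in the time $(1+o(1))\tau_*$, with vanishing error on each fixed state.

Choose a real path $z=y(t)\ge0$ and a function $B(t)$, and set
$$
\varepsilon=B-y^2,\qquad u=i\dot y-By.
$$
Then (7) holds, and the controls are admissible when $\dot y^2+B^2y^2\le1$. Equation (8) becomes
$$
H_2=\frac B2(x^2+p^2)+y^2x^2,\qquad
H_{\rm nl}=\mu y\Big[\frac{x(x^2+p^2)}{\sqrt2}-\sqrt2\,x\Big]+\frac{\mu^2}2a^{\dagger2}a^2, \tag{14}
$$
with the cubic term Weyl ordered. The linear flow is $\dot x=Bp$, $\dot p=-(B+2y^2)x$.

Any fixed Gaussian unitary costs only a time $O(1)$, with error $O(\mu)$ by (9). Rotations are arbitrarily fast at $y=0$, where $B$ is unconstrained. A displacement needs a pulse of length $O(\mu)$. An excursion of $y$ with $B=0$ gives a shear of any chosen size. By the singular value decomposition, these operations generate all Gaussian unitaries. In particular, conjugation by parity allows us to assume $\gamma<0$.

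*Outward stage.* Fix $T$ by $\Lambda(T)=L/9-L^{3/4}$, so that $2T=(1+o(1))\tau_*$. Follow $y=y_*(t)$, taking $B=0$ while $y_*<1$ and $B=-c/y_*$ afterwards. This is admissible because $\dot y_*=\sin\theta$.

The first portion is a shear of norm at most $1+2T$. During the second, any solution with $xp<0$ obeys
$$
\frac{d(-xp)}{dt}=|B|p^2+(2y^2-|B|)x^2\ge2\big(\sqrt{2y_*c}-1\big)(-xp).
$$
Together with (12) and (13), this gives
$$
\sigma:=\|S(T)\|=\mu^{-1/3}\exp\big[-L^{3/4}+O(L^{2/3})\big]. \tag{15}
$$
By (13), the same upper bound holds at earlier times. We include a fast initial rotation in this stage, chosen so that $S(T)=\Theta\,\mathrm{diag}(\sigma,1/\sigma)$ with $\Theta$ a rotation.

*Plateau.* Hold $y=Y$, put $\kappa=(2Y^3+1)^{1/2}$, and use the two admissible values
$$
B_+=\frac{2Y^2}{\kappa^2-1}=\frac1Y,\qquad B_-=-\frac{2Y^2}{\kappa^2+1}.
$$
In the coordinates $(\kappa x,p)$, the value $B_+$ generates a clockwise rotation with angular frequency $\kappa B_+$. The value $B_-$ stretches $e_u=(1,-\kappa)$ and contracts $e_s=(1,\kappa)$ at the rate $\lambda=\kappa|B_-|$. These two vectors are written in the original coordinates $(x,p)$.

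Both rates are of order $L^{1/3}$. By the singular value decomposition in $(\kappa x,p)$, any element of $SL(2,\mathbb R)$ of norm $L^{O(1)}$ can be produced in a time $o(1)$, with all intermediate norms $L^{O(1)}$. We apply three steps.

1. Apply the matrix $G_1$ that sends the columns of $\Theta$ to $e_u/\sqrt{2\kappa}$ and $e_s/\sqrt{2\kappa}$.
2. Apply $B_-$ for a time $s$, then $B_+$ for three quarters of a turn, then $B_-$ again for a time $s$. The turn $Q$ maps $e_u\mapsto e_s$ and $e_s\mapsto-e_u$. The matrix of this whole step is therefore $Q$, for every $s$.
3. Apply $G_2=\Theta^{-2}(QG_1)^{-1}$.

*Return stage.* The accumulated matrix is now
$$
\Theta^{-1}\mathrm{diag}(\sigma,1/\sigma)=\Sigma S(T)\Sigma,\qquad \Sigma=\mathrm{diag}(1,-1).
$$
Run the functions $y$ and $B$ of the outward stage in reverse order. Since $H_2$ is even in $p$, the accumulated matrix at a time $t$ before the end is $\Sigma S(t)\Sigma$. The protocol thus ends with $y=0$ and $S=1$.

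*The nonlinear term.* Let $\xi(t)$ and $\xi'(t)$ be the columns of the accumulated matrix. In the interaction picture of $H_2$, the pair $(x,p)$ in $H_{\rm nl}$ is replaced by $\xi x+\xi'p$. Outside step 2, Eq. (15) bounds every coefficient of the resulting polynomial by
$$
\epsilon_L=\exp\big[-3L^{3/4}+O(L^{2/3})\big].
$$

During step 2 we have $|\xi'|\le L^{O(1)}/\sigma$. The column $\xi$ grows from $x_ie_u$ to $x_0e_u$, turns to $x_0e_s$, and shrinks to $x_ie_s$. Here $x_i=\sigma/\sqrt{2\kappa}$ and $x_0=x_ie^{\lambda s}$. The coefficient of $x^3$ is $\mu Y\xi_1|\xi|^2/\sqrt2$.

Each of the two hyperbolic pieces contributes
$$
\int\xi_1|\xi|^2dt=\frac{(1+\kappa^2)(x_0^3-x_i^3)}{3\kappa|B_-|}.
$$
On the turn, $\xi=\sqrt2\,x_0(\cos\vartheta,\kappa\sin\vartheta)$, and the contribution is
$$
\frac{2\sqrt2\,x_0^3}{\kappa B_+}\int_{\pi/4}^{7\pi/4}\big(\cos^3\vartheta+\kappa^2\cos\vartheta\sin^2\vartheta\big)\,d\vartheta=-\frac{2(\kappa^2+5)\,x_0^3}{3\kappa B_+}.
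$$
Adding the three pieces, the integrated coefficient of $x^3$ is
$$
-\frac{2\sqrt2}{3}\,\frac{Y^3-1}{\kappa Y}\,\mu x_0^3+O(\epsilon_L). \tag{16}
$$

Choose $x_0$ so that the first term equals $\gamma$. Then $x_0$ equals $\mu^{-1/3}$ up to powers of $L$. By (15), $s$ is positive and $s=O(L^{3/4}/\lambda)=O(L^{5/12})=o(T)$. All other coefficients during step 2 are at most
$$
L^{O(1)}\big(\mu x_0^2/\sigma+\mu x_0+\mu^2x_0^4\big)=O(\mu^{1/2}).
$$

Let $\gamma(t)$ be the running integral of the $x^3$ coefficient. It is bounded by $L^{O(1)}$. For a Schwartz state $\psi$, each moment of $x$ and $p$ in the trial state $e^{-i\gamma(t)x^3}\psi$ is therefore $L^{O(1)}$. By (3), the total error is at most $L^{O(1)}(\epsilon_L+\mu^{1/2})$, which tends to zero.

The gate takes the time $2T+2s+o(1)=(1+o(1))\tau_*$. By unitarity the convergence extends to all states, and to any fixed product of cubic and Gaussian gates.

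**Loading one atom.** One cubic gate and Gaussian gates prepare the wave function
$$
\psi(x)=(3\pi)^{-1/4}e^{-x^2/6}\,e^{i(r-r^3/32)},\qquad r=2x/\sqrt3.
$$
Its overlap with $\langle x|1\rangle=\sqrt2\,\pi^{-1/4}xe^{-x^2/2}$ has modulus
$$
\sqrt{eF_G}\;\big|\mathbb E\,[\,r\sin(r-r^3/32)]\big|,
$$
where $r$ is now a standard normal variable. We have
$$
\mathbb E[r\sin r]=e^{-1/2},\qquad \mathbb E[r^4\cos r]=-2e^{-1/2},\qquad \mathbb E|r|^7=48\sqrt{2/\pi}.
$$
Taylor's theorem then gives
$$
\mathbb E\,[\,r\sin(r-r^3/32)]\ge\frac{17}{16}\,e^{-1/2}-\frac{24}{1024}\sqrt{\frac2\pi}>0.625.
$$
Hence $|\langle1|\psi\rangle|^2>0.507$, which completes the proof of (ii).

For higher fidelity we combine cubic and Gaussian gates, in the spirit of [16]. We use the blockade generator of [9], which can be written as
$$
K=b^\dagger(n-1)+(n-1)b=\frac{4}{3\sqrt6}\big(q_+^3+q_-^3\big)-2\sqrt2\,x,\qquad q_\pm=\frac{\sqrt3\,x\pm p}{2}. \tag{17}
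$$
Here $b=a$, since $y=0$ between gates. Because $K|0\rangle=-|1\rangle$ and $K|1\rangle=-|0\rangle$, the path $\phi(s)=\cos s\,|0\rangle+i\sin s\,|1\rangle$ solves $i\phi'=K\phi$.

For each $j$, Suzuki's formula [17] provides a product $\Pi(\Delta)$ of a fixed number of exponentials of the three terms in (17), with real coefficients. Its power series agrees with that of $e^{-i\Delta K}$ through order $\Delta^{2j}$. Each factor preserves Schwartz space and is smooth in $\Delta$ there. Taylor's theorem therefore gives, uniformly in $s$,
$$
\|\Pi(\Delta)\phi(s)-\phi(s+\Delta)\|\le C_j\Delta^{2j+1}.
$$

After $M$ steps with $\Delta=\pi/(2M)$, the state is within $C_j'M^{-2j}$ of $i|1\rangle$. The infidelity is $O(M^{-4j})$. Each step contains a fixed number of cubic gates, each of which costs $(1+o(1))\tau_*$. Taking $M$ of order $(1-F)^{-1/(4j)}$, with $4j\ge1/\nu$, proves (iii). Finally, (5) and (6) carry both protocols over to the Hamiltonian (1) with $u\equiv1$. The proof of the theorem is complete.

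## 3 Conclusions

We have shown that modulating the level of an AQD can transfer exactly one atom from a dense BEC, with any fidelity below one and without collisional blockade. For $g\gg U$ and fixed fidelity above $F_G$, the optimal time is of order $U^{-1/3}g^{-2/3}\ln^{2/3}(g/U)$. Up to the logarithm, this is shorter than the blockade time underlying [3,7] by a factor $(g/U)^{2/3}$, and shorter than the time of [10] by a factor $(g/U)^{8/21}$. At fidelity $1/2$ the prefactor is exact. By (iv), the non-condensed modes cannot improve the power law, even in a dilute reservoir.

The result is asymptotic, and its corrections decay only as powers of $\ln(g/U)$, so we make no claim about a particular experiment. The dot must remain single-mode while it temporarily holds of order $(g/U)^{2/3}L^{4/3}$ atoms. The modulation frequency is taken large, and we have not estimated how large it must be. As in the Anderson model of [7], collisions between dot and reservoir atoms are not included. The exact prefactor for fidelities above $1/2$ remains open.

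A quantum tweezer could thus in principle operate with weakly interacting atoms, on a time scale set mainly by the Raman coupling. Since (4) also describes a driven Kerr resonator, the same speed limit and protocols apply to single-photon generation in a lossless cavity with a bounded linear drive.
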